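\documentclass[10pt]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Hess}{Hess}

\title[The second term in the fundamental gap]{The Second Term in the Fundamental Gap\\ of Convex Domains in the Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{spectral gap, log-concavity, two-point maximum principle}
\subjclass[2020]{35P15, 58J50, 35B50}

\begin{document}

\begin{abstract}
The fundamental gap of a convex domain of diameter $D<\pi$ in the unit sphere $\sph^n$ is known to be at least $3\pi^2/D^2$. We show that it is at least $3\pi^2/D^2+c_n/D$, and that the order $1/D$ is optimal. The proof has two parts. The first is a comparison with a one-dimensional model that depends on the first eigenvalue as well as on the diameter. It strictly improves the comparison of Seto--Wang--Wei and He--Wei. The second is the Euclidean estimate $3\pi^2/D^2+c_nw^2/D^4$, where $w$ is the width. It replaces the exponent $6$ of Amato--Bucur--Fragal\`a by the optimal exponent $2$.
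\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a convex domain of diameter $D$ in $\R^n$ or in the unit sphere $\sph^n$, with $n\ge2$. Write $\lambda_0<\lambda_1$ for the two lowest Dirichlet eigenvalues of $-\Delta$ on $\Omega$, and $\phi_0>0$, $\phi_1$ for corresponding eigenfunctions. We study the \emph{fundamental gap} $\Gamma=\lambda_1-\lambda_0$.

In $\R^n$, Andrews and Clutterbuck \cite{AC} proved that $\Gamma\ge3\pi^2/D^2$. Amato, Bucur and Fragal\`a \cite{ABF} added a remainder $c_nw^6/D^8$, where $w$ is the minimal width of $\Omega$. They left open whether the exponent $6$ is optimal.

In $\sph^n$, the known estimates come from the case $\beta=0$ of the operator
\begin{equation}\label{model}
-\frac{d^2}{ds^2}+(n-1)\tan s\,\frac{d}{ds}+\frac{\beta}{\cos^2s}\qquad\text{on }[-D/2,D/2].
\end{equation}
Denote its two lowest Dirichlet eigenvalues by $\mu_i(n,D,\beta)$, $i=0,1$, and put $\mu_i(n,D)=\mu_i(n,D,0)$. Seto, Wang and Wei \cite{SWW} for $D\le\pi/2$, and He and Wei \cite{HW} for all $D<\pi$, showed that
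\begin{equation}\label{old}
\Gamma\ge\mu_1(n,D)-\mu_0(n,D).
\end{equation}
This gives $\Gamma\ge3\pi^2/D^2$ when $n\ge3$. Dai, Seto and Wei \cite{DSW} obtained the latter bound for $n=2$, and Cho, Wei and Yang \cite{CWY} gave a probabilistic proof of \eqref{old}. As $D\to0$, all these lower bounds are $3\pi^2/D^2+O(D^2)$. We prove that the true excess over $3\pi^2/D^2$ is unbounded, and we find its order.

\begin{thm}\label{main}
For each $n\ge2$ there are constants $0<c_n<C_n$ with the following properties.
\begin{enumerate}[(a)]
\item Every convex domain $\Omega\subset\sph^n$ of diameter $D<\pi$ satisfies
\[
\lambda_1-\lambda_0\ge\frac{3\pi^2}{D^2}+\frac{c_n}{D}.
\]
\item For every $D\in(0,\pi)$, some convex domain of diameter $D$ satisfies
\[
\lambda_1-\lambda_0\le\frac{3\pi^2}{D^2}+\frac{C_n}{D}.
\]
\end{enumerate}
\end{thm}

The term $1/D$ comes from balancing two estimates. The first is effective for thin domains. Note that $\mu_0(n,D,\beta)$ increases from $-\infty$ to $\infty$ with $\beta$.

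\begin{thm}\label{comparison}
Let $\Omega\subset\sph^n$ be a convex domain of diameter $D<\pi$, and define $\beta$ by $\mu_0(n,D,\beta)=\lambda_0$. Then $\beta\ge n-1$, and
\begin{equation}\label{new}
\lambda_1-\lambda_0\ge\mu_1(n,D,\beta)-\mu_0(n,D,\beta).
\end{equation}
In particular,
\begin{equation}\label{shift}
\lambda_1-\lambda_0\ge\mu_1(n+2,D)-\mu_0(n+2,D)>\mu_1(n,D)-\mu_0(n,D).
\end{equation}
\end{thm}

Dropping the diameter, we get an inequality that is sharp for every value of $\lambda_0$.

\begin{cor}\label{lune}
Let $\Omega\subset\sph^n$ be a convex domain, and write $\lambda_0=\alpha(\alpha+n-1)$ with $\alpha>0$. Then $\lambda_1-\lambda_0\ge n+2\alpha$, with equality if and only if $D=\pi$. Hence $\lambda_1-\lambda_0\ge n+2$, with equality only for a hemisphere.
\end{cor}

The second estimate is Euclidean. It is effective for domains that are not too thin.

\begin{thm}\label{euclid}
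Every bounded convex domain $\Omega\subset\R^n$, $n\ge2$, of diameter $D$ and minimal width $w$ satisfies
\begin{equation}\label{euclidineq}
\lambda_1-\lambda_0\ge\frac{3\pi^2}{D^2}+\frac{c_n'}{\lambda_0D^4}\ge\frac{3\pi^2}{D^2}+c_n''\frac{w^2}{D^4},
\end{equation}
where $c_n',c_n''>0$ depend only on $n$.
\end{thm}

\begin{rem}
\begin{enumerate}[(a)]
\item The box $(0,1)\times(0,w)^{n-1}$, $w<1$, has gap $3\pi^2$ and $D^2=1+(n-1)w^2$. So the exponent $2$ in \eqref{euclidineq} cannot be lowered. This settles the question in \cite{ABF}, where the exponent $2$ was obtained for the Neumann problem.
\item That thin domains in positive curvature have large gaps was observed by Khan, Nguyen, Tuerkoen and Wei \cite{KNTW}.
\item We do not determine the best constants in Theorems \ref{main} and \ref{euclid}.
\end{enumerate}
\end{rem}

Both estimates follow from improved log-concavity of $\phi_0$. Call $\Omega$ \emph{regular} if it is bounded and convex, with smooth boundary whose second fundamental form is positive definite. In the sphere we also require $D<\pi$. For $x\ne y$ in $\Omega$, let $s=d(x,y)/2$, let $\gamma:[-s,s]\to\Omega$ be the unit speed minimizing geodesic from $x$ to $y$, and set
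\[
f=-\log\phi_0,\qquad Z(x,y)=\langle\nabla f(y),\gamma'(s)\rangle-\langle\nabla f(x),\gamma'(-s)\rangle .
\]
In the language of \cite{AC,HW}, the inequality $Z\ge2\psi(s)$ says that $-\psi$ is a modulus of log-concavity of $\phi_0$.

\begin{thm}\label{logconcave}
Let $\Omega$ be regular, with diameter $D<\pi$.
\begin{enumerate}[(a)]
\item If $\Omega\subset\sph^n$, then $Z\ge-2(\log\tilde\phi_0)'(s)$, where $\tilde\phi_0>0$ is a first eigenfunction of \eqref{model} with $\beta$ as in Theorem \ref{comparison}.
\item If $\Omega\subset\R^n$, then $Z\ge2\tan s+\tau_n/\lambda_0$ whenever $\frac18\le\cos s\le\frac14$. Here $\tau_n>0$ depends only on $n$.
\end{enumerate}
\end{thm}

The two-point method is due to Andrews and Clutterbuck. The computation behind part (a) is that of \cite[Theorem 3.2]{SWW}, and the Riccati equation we use appears in \cite[Section 2.1]{HW}. There $\lambda_0$ is replaced by its lower bound $\mu_0(n,D)$. We keep $\lambda_0$, and we replace the parabolic flow by a sliding argument. Part (b) is the main new step. It uses a second variation in which the two points move in opposite directions across the chord joining them. This produces a gain for very long chords, which we then carry to shorter ones. The convex partitions of \cite{ABF} are not used.

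Section 2 contains preliminaries and an outline. Section 3 proves Theorem \ref{logconcave}(a), Theorem \ref{comparison} and Corollary \ref{lune}. Section 4 proves Theorems \ref{logconcave}(b) and \ref{euclid}, and Section 5 proves Theorem \ref{main}. Appendix A collects facts about the one-dimensional model.

\section{Preliminaries and outline of proof of Theorem \ref{main}}

\subsection{Preliminaries}
A convex domain in $\sph^n$ means the intersection of $\sph^n$ with a nonempty open convex cone other than $\R^{n+1}$. It lies in an open hemisphere, and central projection maps it to a convex open subset of $\R^n$. So in both geometries a convex domain is an increasing union of regular ones. Eigenvalues and diameters converge along such an exhaustion. It therefore suffices to prove \eqref{new} and the first inequality of \eqref{euclidineq} for regular domains.

Let $\Omega$ be regular. We have
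\begin{equation}\label{feq}
\Delta f=\lambda_0+|\nabla f|^2,
\end{equation}
and we use three known facts.
\begin{enumerate}[(F1)]
\item The function $f$ is convex, so $Z\ge0$. See \cite{BL} for $\R^n$, and \cite{LW} or \cite[Theorem 1.5]{HW} for $\sph^n$.
\item In $\R^n$ one has $Z\ge\frac{2\pi}{D}\tan\frac{\pi s}{D}$, by \cite[Theorem 1.5]{AC}.
\item The quotient $v=\phi_1/\phi_0$ is smooth on $\overline\Omega$, has zero normal derivative on $\pd\Omega$, and solves $\Delta v-2\langle\nabla f,\nabla v\rangle=-\Gamma v$. See \cite{SWYY,SWW}.
\end{enumerate}

\begin{lem}\label{proper}
For $s_0>0$ and $C<\infty$, the set of pairs with $s\ge s_0$ and $Z\le C$ is compact in $\Omega\times\Omega$.
\end{lem}
\begin{proof}
By strict convexity, the midpoints $m$ of such pairs stay in a compact subset of $\Omega$. By (F1), $f(x)+f(y)\le2f(m)+sZ$. Finally, $f$ is bounded below and tends to $\infty$ at $\pd\Omega$.
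\end{proof}

Given a pair $(x,y)$, put $e=\gamma'(0)$. In $\sph^n\subset\R^{n+1}$ we use the coordinates $X(m,t)=m\cos t+e\sin t$, with $m\in\sph^n\cap e^\perp$. Then
\begin{equation}\label{fermi}
\Delta=\pd_t^2-(n-1)\tan t\,\pd_t+\sec^2t\,\Delta_m .
\end{equation}
In $\R^n$ we use $X(m,t)=m+te$, with $m$ in the hyperplane bisecting the chord, and $\Delta=\pd_t^2+\Delta_m$. In both cases the points $X(m,\pm s)$ are at distance $2s$.

The next lemma is a form of \cite[Proposition 3.2]{AC} and \cite[Theorem 4.1]{SWW}; see also \cite{Ni}. We prove it because we need a general modulus. Let $K=0$ in $\R^n$ and $K=1$ in $\sph^n$.

\begin{lem}\label{gaplemma}
Let $\Omega$ be regular with $D<\pi$, and let $\mu>0$. Suppose that $\eta\in C^2[0,D/2]$ satisfies $\eta(0)=0$, $\eta'>0$ on $[0,D/2]$, and
\[
\eta''(s)-\big(K(n-1)\tan s+Z(x,y)\big)\eta'(s)\le-\mu\,\eta(s)
\]
for all $x\ne y$ in $\Omega$. Then $\Gamma\ge\mu$.
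\end{lem}
\begin{proof}
For $\eps\ge0$ let $A_\eps=\sup_{x\neq y}\,(v(y)-v(x))/(\eta(s)+\eps)$. Then $0<A_\eps\le A_0<\infty$, and $A_\eps\to A_0$ as $\eps\to0$. For $\eps>0$ the supremum is attained at a pair $x\ne y$ in $\overline\Omega$, and this pair also maximizes $v(y)-v(x)-A_\eps\eta(s)$. Both points are interior. Indeed, moving a boundary point along the inner normal decreases $s$ to first order, while $v$ is stationary by (F3).

At this pair, $\nabla v=\frac12A_\eps\eta'\gamma'$ at both $x$ and $y$. The second derivative test for $v(X(m,s))-v(X(m,-s))-A_\eps\eta(s)$ gives
\[
\Delta v(y)-\Delta v(x)\le A_\eps\big(\eta''-K(n-1)\tan s\,\eta'\big).
\]
By (F3) and the hypothesis, $-\Gamma A_\eps(\eta+\eps)\le-\mu A_\eps\eta$. Hence $A_\eps\le A_0\,\eta/(\eta+\eps)\le A_0\Gamma/\mu$. Let $\eps\to0$.
\end{proof}

\subsection{Outline of the proof of Theorem \ref{main}}
The difficulty lies in small $D$. There we argue in three steps.
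\begin{enumerate}[(I)]
\item Theorem \ref{comparison} bounds the excess $\Gamma-3\pi^2/D^2$ below by $c\min\{\lambda_0D^2,D^{-2}\}$. See Section 3 and Appendix A.
\item Theorem \ref{euclid}, transferred by central projection, bounds it below by $c/(\lambda_0D^4)-C\lambda_0D^2$. See Section 4.
\item One of these two bounds is always at least $c/D$. They balance when $\lambda_0$ is of order $D^{-3}$, and boxes of width $D^{3/2}$ show that the result is optimal. See Section 5.
\end{enumerate}

\section{The modulus of log-concavity in the sphere}

If $\tilde\phi$ is an even positive solution of the eigenvalue equation for \eqref{model} with eigenvalue $\lambda_0$, then $\psi=-(\log\tilde\phi)'$ solves
\begin{equation}\label{riccati}
\psi'=\psi^2+(n-1)\tan s\,\psi+\lambda_0-\beta\sec^2s,\qquad\psi(0)=0 .
\end{equation}

\begin{prop}\label{slide}
Let $\Omega\subset\sph^n$ be regular. Let $\beta$ be any real number for which the solution $\psi$ of \eqref{riccati} exists on $[0,D/2]$. Then $Z\ge2\psi(s)$.
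\end{prop}
\begin{proof}
Fix $\eps>0$. For $b\ge\beta+\pi\eps$, let $\psi_b$ solve the equation in \eqref{riccati} with $b-\eps s$ in place of $\beta$, and with $\psi_b(0)=-\eps$. Then $\psi_b\le\psi$ and $\psi_b'$ is bounded below. So $\psi_b$ exists on $[0,D/2]$ and depends continuously on $b$. We claim that $Z>2\psi_b(s)$ for all these $b$. The proposition follows by taking $b=\beta+\pi\eps$ and letting $\eps\to0$.

If $b>\lambda_0+\pi\eps$, then $\psi_b'<0$ at any zero of $\psi_b$. Hence $\psi_b<0$, and the claim holds by (F1). For $b$ in a bounded set, $Z-2\psi_b\ge\eps$ when $s$ is small. So if the claim fails, Lemma \ref{proper} gives a largest $b$ for which it fails, and for this $b$ the function $Z-2\psi_b$ has minimum $0$ at some pair $x\ne y$ in $\Omega$.

In the coordinates attached to this pair, put $f^\pm(m,s)=f(X(m,\pm s))$, $G=f^++f^-$ and $H=f^+-f^-$. Then $Z=G_s$. Write $\nabla$ for the gradient in $m$. Adding \eqref{feq} at the two points and using \eqref{fermi}, we obtain the identity
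\begin{multline}\label{identity}
\cos^2s\,\big[Z_s-(n-1)\tan s\,Z-2\lambda_0-\tfrac12Z^2\big]\\
=\tfrac12\cos^2s\,H_s^2-\Delta_mG+\tfrac12|\nabla G|^2+\tfrac12|\nabla H|^2 .
\end{multline}
At the minimum,
\[
Z=2\psi_b,\quad Z_s=2\psi_b',\quad Z_{ss}\ge2\psi_b'',\quad\nabla Z=0,\quad\Delta_mZ\ge0 .
\]
Translating both points along $\gamma$ gives $H_{ss}=0$. Next, rotate $e$ towards a unit vector $\xi$ orthogonal to $m$ and $e$, keeping $m$ fixed. For every $s$, this changes $G$ at the rate $\tan s\,\nabla_\xi H$. It therefore changes $Z$ at the rate $\pd_s(\tan s\,\nabla_\xi H)$, which must vanish. So $\nabla H_s=-\nabla H/(\sin s\cos s)$.

Now differentiate \eqref{identity} in $s$. At the minimum, the right side gives
\[
-\sin s\cos s\,H_s^2-\Delta_mZ-\frac{|\nabla H|^2}{\sin s\cos s}\le0 .
\]
The left side gives at least
\[
2\frac{d}{ds}\Big(\cos^2s\,\big[\psi_b'-(n-1)\tan s\,\psi_b-\lambda_0-\psi_b^2\big]\Big)=2\frac{d}{ds}(\eps s-b)=2\eps .
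\]
This contradiction proves the claim.
\end{proof}

\begin{proof}[Proof of Theorems \ref{logconcave}(a) and \ref{comparison}]
Let $\Omega$ be regular and $D<D'<\pi$. Define $\beta'$ by $\mu_0(n,D',\beta')=\lambda_0$. Let $\tilde\phi_0,\tilde\phi_1$ be the first two eigenfunctions of this model, both positive on $(0,D'/2)$. Proposition \ref{slide} applies to $\psi=-(\log\tilde\phi_0)'$. The quotient $\eta=\tilde\phi_1/\tilde\phi_0$ satisfies
\begin{equation}\label{ratio}
\eta''-\big((n-1)\tan s+2\psi\big)\eta'=-(\mu_1-\mu_0)\eta,
\end{equation}
where $\mu_i=\mu_i(n,D',\beta')$. By Lemma \ref{oned}(a), $\eta(0)=0$ and $\eta'>0$ on $[0,D/2]$. So Lemma \ref{gaplemma} gives $\Gamma\ge\mu_1-\mu_0$. As $D'\to D$ we have $\beta'\to\beta$, and we obtain Theorem \ref{logconcave}(a) and \eqref{new}.

To bound $\beta$, let $m_0$ be the center of an open hemisphere containing $\Omega$. The function
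\[
e\mapsto\sup_{x\in\Omega}\langle x,e\rangle+\inf_{x\in\Omega}\langle x,e\rangle
\]
is continuous and odd on the connected set $\sph^n\cap m_0^\perp$, so it vanishes at some $e$. Use the coordinates $X(m,t)$ for this $e$. The range of $t$ on $\Omega$ is a symmetric interval of length at most $D$. Hence
\[
\Omega\subset\{|t|<D/2,\ \langle m,m_0\rangle>0\}.
\]
On $\sph^{n-1}$ the function $\langle m,m_0\rangle$ has eigenvalue $n-1$. So by \eqref{fermi} the first eigenvalue of the larger domain is $\mu_0(n,D,n-1)$. Domain monotonicity gives $\beta\ge n-1$.

By \eqref{schr} and Lemma \ref{oned}(b), the gap of \eqref{model} depends only on $D$ and
\begin{equation}\label{nu}
\nu=\beta+\tfrac14(n-1)(n-3),
\end{equation}
and it is strictly increasing in $\nu$. The parameters $(n,\beta)=(n,n-1)$ and $(n+2,0)$ both give $\nu=(n^2-1)/4$. This proves \eqref{shift}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{lune}]
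Suppose $D<\pi$. The function $\cos^\alpha s$ solves the eigenvalue equation for \eqref{model} with parameter $\beta_*=\alpha(\alpha+n-2)$ and eigenvalue $\lambda_0$. It is positive on the closed interval, so $\mu_0(n,D,\beta_*)>\lambda_0$ and $\beta<\beta_*$. Comparison in \eqref{riccati} gives $\psi>\alpha\tan s$ on $(0,D/2)$. Hence
\[
(\sin s)''-\big((n-1)\tan s+2\psi\big)(\sin s)'<-(n+2\alpha)\sin s .
\]
Multiply by $\eta\,\tilde\phi_0^2\cos^{n-1}s$, integrate by parts over $(0,D/2)$, and use \eqref{ratio} with $D'=D$. The boundary terms vanish, and we get $\mu_1-\mu_0>n+2\alpha$. So $\Gamma>n+2\alpha$.

Suppose $D=\pi$. Exhaustion gives $\Gamma\ge n+2\alpha$. The closure of $\Omega$ contains antipodal points $\pm e$, so $\Omega=\{X(m,t):m\in\Sigma,\ |t|<\pi/2\}$ for a domain $\Sigma\subset\sph^{n-1}$. Separation of variables gives $\phi_0=\varphi(m)\cos^\alpha t$. By \eqref{fermi}, $\phi_0\sin t$ is an eigenfunction with eigenvalue $\lambda_0+n+2\alpha$. So equality holds.

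Finally, domain monotonicity gives $\alpha\ge1$, with equality only for a hemisphere.
\end{proof}

\section{The modulus of log-concavity in Euclidean space}

Throughout this section, $\Omega\subset\R^n$ is regular with $D<\pi$. In particular $\lambda_0\ge1$. Put
\[
\ell=\frac{1}{20\sqrt{\lambda_0}}\le\frac1{20},\qquad r=\cos s,\qquad W=Z-2\tan s,\qquad U=r^2W .
\]
By (F2), $W\ge0$. We first bound $U$ below for chords with $r=\ell$, up to a penalty that depends on the positions of $x$ and $y$. We then carry this bound to chords with $r$ of order one, where the penalty is under control.

\subsection{Two-point identities}
At a pair $(x,y)$, complete $e=(y-x)/|y-x|$ to an orthonormal basis by $\xi_1,\dots,\xi_{n-1}$. Let $\pd_{(a,b)}$ denote differentiation along the straight line in $\R^n\times\R^n$ with direction $(a,b)$. Write $\pd_s=\pd_{(-e,e)}$, also indicated by a subscript $s$. Define
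\begin{align*}
\cL&=\pd_s^2+\sum_i\pd^2_{(\xi_i,\xi_i)}-2\,\pd_{(\nabla f(x),\nabla f(y))}+4\tan s\,\pd_s,\\
\cT&=\sum_i\big(\pd^2_{(-\xi_i,\xi_i)}-\pd^2_{(\xi_i,\xi_i)}\big).
\end{align*}
Without its last term, $\cL$ generates the reflection coupling used in \cite{GLL,CWY}. At a local minimum of a smooth function $\Psi$,
\begin{equation}\label{minprinciple}
(\cL+\theta\cT)\Psi\ge0\qquad\text{for all }\theta\in[0,1].
\end{equation}

We record the rules of calculation. If $u$ depends only on $x$, then $\cT u=0$ and
\[
\cL u=\Delta u-2\nabla f\cdot\nabla u-4\tan s\;e\cdot\nabla u .
\]
The same holds for functions of $y$, with the sign of the last term reversed. If $g$ depends only on $s$, then
\begin{gather*}
\cL g=g''+(2\tan s-W)g',\qquad\cT g=(n-1)g'/s,\\
\cL(g\Psi)=g\cL\Psi+\Psi\cL g+2g'\Psi_s,\qquad\cT(g\Psi)=g\cT\Psi+\Psi\cT g .
\end{gather*}
In terms of $r$,
\begin{equation}\label{radial}
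\cL\,G(r)=(1-r^2)G''(r)+(r-2/r+W\sin s)\,G'(r).
\end{equation}
In particular,
\begin{equation}\label{powers}
\cL r^2=-2+2rW\sin s,\qquad\cL\log r=2-3/r^2+W\tan s .
\end{equation}

Write $\nabla f(y)-\nabla f(x)=Ze+N$ with $N\perp e$, and set
\[
P=\nabla f(x)+\nabla f(y),\qquad R=|P|^2+|N|^2+W^2,\qquad F_0=f(x)+f(y)+2\log r .
\]

\begin{lem}\label{identities}
We have $\pd_sF_0=W$, and
\begin{align}
\cL U&\le2rW^2,\label{LU}\\
s\,\cT U&\le4\lambda_0r^2+r^2R-2U_s-2,\label{TU}\\
\cL F_0&\le2\lambda_0-\tfrac12R+4W/r.\label{LF}
\end{align}
\end{lem}
\begin{proof}
The formula for $\pd_sF_0$ is immediate. Along $(-e,e)$ and $(\xi_i,\xi_i)$ the vector $e$ is constant, and $\pd_{(\nabla f(x),\nabla f(y))}e=N/(2s)$. Differentiating \eqref{feq} in the direction $e$ therefore gives $\cL Z=-|N|^2/s+4\tan s\,Z_s$. Hence
\[
\cL W=-|N|^2/s+4\tan s\,W_s+2W/r^2 .
\]
The product rule and \eqref{powers} give $\cL U=-r^2|N|^2/s+2rW^2\sin s$. This proves \eqref{LU}.

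Next,
\begin{equation}\label{grads}
|\nabla f(x)|^2+|\nabla f(y)|^2=\tfrac12(|P|^2+|N|^2+Z^2)=\tfrac12R+2W\tan s+2\tan^2s .
\end{equation}
With \eqref{feq} and \eqref{powers}, this gives $\cL F_0=2\lambda_0-2-\frac12R+4W\tan s$, and \eqref{LF} follows.

Along $(-\xi_i,\xi_i)$, the first two derivatives of $e$ are $\xi_i/s$ and $-e/s^2$. So
\[
\cT Z=\frac2s\,Q-\frac{n-1}{s^2}Z,\qquad Q=\sum_i\big(\Hess f(x)+\Hess f(y)\big)(\xi_i,\xi_i).
\]
Since $Q=\Delta f(x)+\Delta f(y)-Z_s$, equations \eqref{feq} and \eqref{grads} give
\[
Q=2\lambda_0-2+\tfrac12R-U_s/r^2 .
\]
Also $\cT(2\tan s)=2(n-1)/(sr^2)$ and $W\cT r^2\le0$. Therefore $s\,\cT U\le2r^2Q-2(n-1)$, and \eqref{TU} follows because $n\ge2$.
\end{proof}

The term $-2$ in \eqref{TU} is the source of the improvement. It is absent in dimension one.

\subsection{Long chords}
For $p\in\R^n$ let
\[
B_p(x)=f(x)-p\cdot x-\min_{z\in\Omega}\big(f(z)-p\cdot z\big)\ge0 .
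\]
For a large number $M$, put $\kappa=\ell^2e^{-144M}$.

\begin{prop}\label{long}
There is an absolute constant $M_0$ such that, for $M\ge M_0$, all $p,q\in\R^n$ and all pairs with $r=\ell$,
\[
U/\kappa+B_p(x)+B_q(y)+30\,\ell^2(|p|^2+|q|^2)\ge M .
\]
\end{prop}
\begin{proof}
Let $b=|p|+|q|$. We may assume $\ell^2b^2\le M/15$, since otherwise the last term on the left is already at least $M$. On the set of pairs with $\sqrt\kappa\le r\le2\ell$, define
\begin{align*}
F&=B_p(x)+B_q(y)+2\log(r/\ell),\\
\Psi&=\frac U\kappa+F+M\frac{r^2}{\ell^2}-\frac1{24}\log\frac r\ell-2M .
\end{align*}
It suffices to prove $\Psi\ge0$, and then to set $r=\ell$.

Shorten the chord symmetrically until $r=2\ell$. Each endpoint moves by at most $\arcsin2\ell\le3\ell$. Since $\pd_sF_0\ge0$, the function $F_0$ does not increase. For the shortened chord $F\ge0$. So for the original one
\[
F\ge-3\ell b\ge-M/2 .
\]
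It follows that $\Psi>0$ when $r=2\ell$. It also follows that $\Psi>0$ when $r=\sqrt\kappa$, where $-\frac1{24}\log(r/\ell)=3M$. Moreover, $U\le3\kappa M$ wherever $\Psi\le0$. By Lemma \ref{proper}, if $\Psi$ is negative somewhere, then it has a negative minimum at an interior point.

We work at that point. Let $o(1)$ denote any quantity bounded by a function of $M$ alone that tends to $0$ as $M\to\infty$. We have $W\le3M$ and $rW\le3M\sqrt\kappa$. Hence $rW=o(1)$ and
\[
r^3W^2/\kappa=rW\cdot U/\kappa=o(1).
\]
From $\Psi_s=0$ and $F_s=W+(p-q)\cdot e$ we get
\[
|U_s|\le\kappa\,(3M+b+4M/\ell+1/r)=o(1).
\]

The linear part of $F$ satisfies
\begin{align*}
\cL(-p\cdot x-q\cdot y)&=(p+q)\cdot P+(q-p)\cdot(N+We)+2\tan s\,(p-q)\cdot e\\
&\le b\,(|P|+|N|+W)+\frac{2b}r\le\frac R4+11b^2+\frac1{8r^2}.
\end{align*}
Together with \eqref{LU}, \eqref{LF} and \eqref{powers}, this gives, for large $M$,
\begin{equation}\label{LPsi}
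\cL\Psi\le2\lambda_0+11b^2-\frac M{\ell^2}-\frac R4+\frac{\frac18+\frac18+o(1)}{r^2}.
\end{equation}

Now take $\theta=\kappa s/(4r^2)$, which lies in $[0,1]$. The function $\Psi-U/\kappa$ is the sum of a function of $x$, a function of $y$, and a decreasing function of $s$. So $\cT(\Psi-U/\kappa)\le0$, and \eqref{TU} gives
\begin{equation}\label{TPsi}
\theta\,\cT\Psi\le\lambda_0+\frac R4-\frac{\frac12+o(1)}{r^2}.
\end{equation}
Add \eqref{LPsi} and \eqref{TPsi}. The terms in $R$ cancel, and $3\lambda_0+11b^2\le M/\ell^2$ for large $M$. Hence
\[
r^2(\cL+\theta\cT)\Psi\le-\tfrac14+o(1).
\]
For large $M$ this contradicts \eqref{minprinciple}.
\end{proof}

\subsection{Passing to shorter chords}
For $r>\ell$ put
\[
h=\frac{(r-\ell)^2}{20},\qquad\omega=\Big(\frac\ell r\Big)^{\sigma},\qquad\sigma=\frac1{500},
\]
and define
\begin{equation}\label{envelope}
\cE(x,r)=\min_{z\in\Omega,\ p\in\R^n}\Big\{\frac{|x-z|^2}{2h}+B_p(z)+30r^2|p|^2\Big\}.
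\end{equation}
The expression in braces is continuous and coercive in $(z,p)$. So the minimum is attained, and $\cE$ is continuous and nonnegative. This is a Moreau regularization of the penalty in Proposition \ref{long}. It was suggested by Br\'ezis's smoothing estimate for gradient flows of convex functions \cite{Br}.

At a pair with $\ell<r<\frac12$ and $rW\le\frac12$, formula \eqref{radial} gives
\begin{equation}\label{weights}
\cL r^2\le-1,\qquad h^2\cL(1/h)\le\tfrac12,\qquad\frac{\sigma\omega}{r^2}\le\cL\omega\le\frac{4\sigma\omega}{r^2}.
\end{equation}
For the middle inequality, note that $G=1/h$ has $h^2G''=\frac3{10}$ and $h^2G'=-\frac1{10}(r-\ell)$.

\begin{lem}\label{lyapunov}
Let $(x_0,y_0)$ be a pair with $\ell<r<\frac12$ and $rW\le\frac12$. There is a smooth function $E$, defined near $(x_0,y_0)$, such that $E\ge\cE(x,r)$ and, at $(x_0,y_0)$,
\[
E=\cE(x,r),\qquad\cL(\omega E)\le\Lambda_n\,\omega/r^2 .
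\]
Here $\Lambda_n$ depends only on $n$. The same holds with $\cE(y,r)$ in place of $\cE(x,r)$.
\end{lem}
\begin{proof}
By symmetry it suffices to treat $\cE(x,r)$. Let $(z,p)$ attain the minimum in \eqref{envelope} at the given pair. Put $a=(x_0-z)/h$ and $S=|a|^2+|p|^2$, where $h$ is evaluated at that pair. Stationarity in $z$ gives $\nabla f(z)=a+p$. By convexity of $f$,
\begin{equation}\label{monotone}
\nabla f(x_0)\cdot a\ge\nabla f(z)\cdot a=|a|^2+a\cdot p .
\end{equation}
Since $B_{\nabla f(z)}(z)=0$, comparison with the competitor $(z,\nabla f(z))$ gives
\begin{equation}\label{Ebound}
\cE(x_0,r)\le\tfrac12h|a|^2+30r^2|a+p|^2\le61r^2S .
\end{equation}

\emph{Case 1: $r\ge2\ell$.} We keep $z$ and $p$ fixed:
\[
E=\frac{|x-z|^2}{2h(r)}+B_p(z)+30r^2|p|^2 .
\]
Here $1/h\le80/r^2$ and $0\le h\,\pd_s(1/h)\le4/r$. The product rule, \eqref{weights} and \eqref{monotone} give
\[
\cL E\le\frac{80n}{r^2}-2(|a|^2+a\cdot p)+\frac{12|a|}r+\frac{|a|^2}4-30|p|^2 .
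\]

\emph{Case 2: $r<2\ell$.} We let $z$ move with $x$:
\[
E=\frac{|x_0-z|^2}{2h(r)}+B_p(z+x-x_0)+30r^2|p|^2 .
\]
At $x_0$, the middle term has gradient $a$. By \eqref{feq}, its Laplacian is $\lambda_0+|a+p|^2$. So
\[
\cL E\le\lambda_0+|a+p|^2-2(|a|^2+a\cdot p)+\frac{4|a|}r+\frac{|a|^2}4-30|p|^2,
\]
and in this case $\lambda_0\le1/r^2$.

In both cases Young's inequality gives $\cL E\le(80n+72)/r^2-S/2$. In both cases we also have
\[
E_s=-a\cdot e+\tfrac1{20}(r-\ell)\sin s\,|a|^2-60r\sin s\,|p|^2\le|a|+r|a|^2 .
\]
Since $\omega_s=\sigma\omega\tan s$, it follows from \eqref{weights} and \eqref{Ebound} that
\begin{align*}
\frac{\cL(\omega E)}\omega&\le\frac{80n+72}{r^2}-\frac S2+2\sigma\Big(\frac{|a|}r+|a|^2\Big)+244\sigma S\\
&\le\frac{80n+73}{r^2}+\Big(247\sigma-\frac12\Big)S .
\end{align*}
As $247\sigma<\frac12$, we may take $\Lambda_n=80n+73$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{logconcave}(b)]
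Let $A=(2\Lambda_n+2)/\sigma$. Take $M\ge M_0$ so large that $2\kappa M^2/\ell\le1$ and $\kappa M/\ell\le\frac12$; an absolute lower bound on $M$ ensures this. On the set of pairs with $\ell<r\le\frac12$, define
\[
\Psi=\frac U\kappa+\omega\big(\cE(x,r)+\cE(y,r)\big)+A(1-\omega)-M(1-4r^2).
\]
We claim that $\Psi\ge0$.

Suppose that $\inf\Psi<0$, and take a minimizing sequence $(x_j,y_j)$ with $\Psi<0$. Along it $U\le\kappa M$, and both values of $\cE$ are bounded. By Lemma \ref{proper}, a subsequence converges to some $(x,y)\in\Omega\times\Omega$. The limit does not have $r=\frac12$, because $\Psi\ge0$ there.

Suppose that the limit has $r=\ell$. Then $h\to0$, so the minimizers $(z_j,p_j)$ for $\cE(x_j,r_j)$ satisfy $z_j\to x$. Along a subsequence, $p_j\to p$ for some $p$. Thus
\[
\liminf\cE(x_j,r_j)\ge B_p(x)+30\ell^2|p|^2,
\]
and similarly for $y$, with some $q$. Since $\omega\to1$, Proposition \ref{long} gives $\liminf\Psi\ge0$. This is a contradiction.

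So $\Psi$ has a negative minimum at a pair with $\ell<r<\frac12$. There $rW\le\kappa M/\ell\le\frac12$. By \eqref{LU} and the inequality $\ell/r\le\omega$,
\[
\frac{\cL U}\kappa\le\frac{2\kappa M^2}{r^3}\le\frac\omega{r^2}.
\]
Replace $\cE(x,r)$ and $\cE(y,r)$ in $\Psi$ by the functions of Lemma \ref{lyapunov}. The resulting smooth function $\tilde\Psi$ has a local minimum at the same pair. By \eqref{weights},
\[
\cL\tilde\Psi\le(1+2\Lambda_n-\sigma A)\,\frac\omega{r^2}<0 .
\]
This contradicts \eqref{minprinciple}, and the claim is proved.

Now let $\frac18\le r\le\frac14$. In \eqref{envelope}, take $p=0$ and let $z$ be the minimum point of $f$. This gives $\cE\le\pi^2/(2h)\le C$, with $C$ absolute. The claim then gives $U/\kappa\ge\frac34M-A-2C$. Fix $M$, depending only on $n$, so that the right side is at least $1$. Then
\[
W\ge U\ge\kappa=\frac{e^{-144M}}{400\lambda_0}.\qedhere
\]
\end{proof}

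\begin{proof}[Proof of Theorem \ref{euclid}]
First let $\Omega$ be regular with $D<\pi$. Put $s_1=\arccos\frac14$ and $s_2=\arccos\frac18$. Fix a smooth function $\zeta\ge0$ on $[0,\pi/2]$ with $\zeta=\tan s$ on $[0,s_1]$ and $\zeta=1$ on $[s_2,\pi/2]$. Let
\[
\eta=\sin s-t\zeta,\qquad t=\delta/\lambda_0,
\]
where $\delta>0$ is small and depends only on $n$. Then $\eta(0)=0$ and $\eta\le\sin s$. Also $\eta'\ge\frac1{16}$ on $[0,s_2]$ and $\eta'>0$ on $[0,\pi/2)$.

The operator $\mathcal S=\frac{d^2}{ds^2}-2\tan s\,\frac d{ds}+3$ annihilates $\sin s$, and it multiplies both $\tan s$ and $1$ by $3$. Outside $[s_1,s_2]$ we therefore have
\[
\mathcal S\eta-W\eta'\le-3t\zeta\le-3t\eta .
\]
On $[s_1,s_2]$, Theorem \ref{logconcave}(b) gives, with $C$ absolute and $\delta$ small,
\[
\mathcal S\eta-W\eta'\le Ct-\frac{\tau_n}{16\lambda_0}\le-3t\le-3t\eta .
\]
So $\eta''-Z\eta'\le-(3+3t)\eta$ for all pairs. By Lemma \ref{gaplemma}, $\Gamma\ge3+3\delta/\lambda_0$.

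Apply this to dilates of a given regular domain, with diameters increasing to $\pi$. We obtain the first inequality in \eqref{euclidineq}. By John's theorem, $\Omega$ contains a ball of radius $w/(2n)$. Hence $\lambda_0\le C(n)/w^2$, which gives the second inequality.
\end{proof}

\section{Proof of Theorem \ref{main}}

In this section $c$ and $C$ denote positive constants that depend only on $n$, and $k=\pi/D$.

Let $\Omega\subset\sph^n$ be convex with $D\le D_0$, where $D_0=D_0(n)$ is small. Central projection to the tangent space at a point of $\Omega$ maps $\Omega$ onto a convex domain $\Omega'\subset\R^n$. On $\Omega'$ the round metric $g$ and the flat metric $g'$ satisfy $(\cos D)^4g'\le g\le g'$. Use primes for the Euclidean data of $\Omega'$. By the min-max principle,
\begin{equation}\label{projection}
D\le D'\le(1+CD^2)D,\qquad|\lambda_i-\lambda_i'|\le CD^2\lambda_i' .
\end{equation}
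Since $\Omega'$ lies in a cube of side $D'$, we have $\lambda_0'\ge2\pi^2/D'^2$. Hence $\lambda_0\ge\frac32k^2$ if $D_0$ is small.

\begin{proof}[Proof of Theorem \ref{main}]
(a) Let $\beta$ be as in Theorem \ref{comparison}, and let $\nu$ be given by \eqref{nu}. Then $\nu\ge(n^2-1)/4\ge\frac34$. For every $D<\pi$, \eqref{new} and Lemma \ref{oned}(c) give
\begin{equation}\label{nubound}
\Gamma-3k^2\ge c_0\min\{\nu k^{-2},k^2\}.
\end{equation}
The right side is at least $\frac34c_0k^{-2}$. This proves (a) for $D\ge D_0$.

Let $D\le D_0$. Testing \eqref{schr} with $\cos ks$ gives $\lambda_0\le k^2+\nu\sec^2(D/2)$. Since $\lambda_0\ge\frac32k^2$, it follows that $\nu\ge\lambda_0/4$. So \eqref{nubound} yields
\begin{equation}\label{thin}
\Gamma-3k^2\ge c\min\{\lambda_0D^2,D^{-2}\}.
\end{equation}
On the other hand, \eqref{projection} gives $\Gamma\ge(1-CD^2)\Gamma'-2CD^2\lambda_0'$. Apply Theorem \ref{euclid} to $\Omega'$, and absorb the bounded error using $\lambda_0D^2\ge1$. We obtain
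\begin{equation}\label{thick}
\Gamma-3k^2\ge\frac{c}{\lambda_0D^4}-C\lambda_0D^2 .
\end{equation}
Choose $\eps=\eps(n)>0$ such that $c/\eps-C\eps\ge1$ for the constants in \eqref{thick}. If $\lambda_0\le\eps D^{-3}$, then \eqref{thick} gives $\Gamma-3k^2\ge1/D$. Otherwise \eqref{thin} gives $\Gamma-3k^2\ge c/D$. This proves (a).

(b) For small $L>0$, let $\Omega$ be the spherical domain whose central projection is the box
\[
\Omega'=(-L/2,L/2)\times(-L^{3/2}/2,L^{3/2}/2)^{n-1}.
\]
Then $\Gamma'=3\pi^2/L^2$, $\lambda_1'\le CL^{-3}$ and $D'^2=L^2(1+(n-1)L)$. By \eqref{projection}, $D$ is comparable to $L$, and
\[
\Gamma\le\frac{3\pi^2}{L^2}+\frac{CD^2}{L^3}\le\frac{3\pi^2}{D^2}+\frac CD .
\]
The diameter $D$ is continuous in $L$ and tends to $0$ with $L$. So it takes every value in some interval $(0,D_1]$, with $D_1=D_1(n)$. For $D>D_1$, take a ball of radius $D/2$. Its gap is at most the second eigenvalue of a ball of radius $D_1/2$, and hence at most $C/D$.
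\end{proof}

\begin{rem}
Inequalities \eqref{thin} and \eqref{thick} also describe the nearly optimal domains. If $\Gamma\le3\pi^2/D^2+A/D$ and $D$ is small in terms of $n$ and $A$, then $\lambda_0D^3$ lies between two positive constants that depend only on $n$ and $A$.
\end{rem}

\appendix
\section{The one-dimensional model}

With $\nu$ as in \eqref{nu}, the substitution $\varphi=\tilde\phi\cos^{(n-1)/2}s$ transforms \eqref{model} into
\begin{equation}\label{schr}
-\frac{d^2}{ds^2}+\nu\sec^2s-\frac{(n-1)^2}4 .
\end{equation}
For an even continuous function $V$ on $[-D/2,D/2]$, let $\mathcal G(V)$ be the Dirichlet gap of $-d^2/ds^2+V$. Let $\varphi_0,\varphi_1$ be its first two normalized eigenfunctions, positive on $(0,D/2)$. They are even and odd, respectively. Parts (a) and (b) below follow the argument of Ashbaugh and Benguria \cite{AB}.

\begin{lem}\label{oned}
\begin{enumerate}[(a)]
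\item $(\varphi_1/\varphi_0)'>0$ on $[0,D/2)$.
\item If $V_1$ is even, continuous, and strictly increasing on $[0,D/2]$, then $\frac d{dt}\mathcal G(V+tV_1)>0$ for all $t$.
\item There is an absolute constant $c_0>0$ such that, for $\nu\ge0$, $D<\pi$ and $k=\pi/D$,
\[
\mathcal G(\nu\sec^2s)\ge3k^2+c_0\min\{\nu k^{-2},k^2\}.
\]
\end{enumerate}
\end{lem}
\begin{proof}
(a) The Wronskian $\varphi_1'\varphi_0-\varphi_1\varphi_0'$ vanishes at $D/2$. On $(0,D/2)$ its derivative is $-\mathcal G(V)\varphi_0\varphi_1<0$.

(b) It suffices to treat $t=0$. By (a), $\varphi_1^2-\varphi_0^2$ changes sign exactly once in $(0,D/2)$, from negative to positive, at a point $s_*$. Its integral is zero. So the derivative equals
\[
\int\big(V_1-V_1(s_*)\big)(\varphi_1^2-\varphi_0^2)\,ds>0 .
\]

(c) Let $g(a)$ be the gap for the potential $as^2$ on $[-\pi/2,\pi/2]$. Then $g(0)=3$, and $g'>0$ by (b). So $g(a)\ge3+c_0\min\{a,1\}$ for $a\ge0$. The function $\sec^2s-s^2$ is strictly increasing on $[0,\pi/2)$. By (b) and scaling,
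\[
\mathcal G(\nu\sec^2s)\ge\mathcal G(\nu s^2)=k^2g(\nu k^{-4}).\qedhere
\]
\end{proof}

\end{document}
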